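\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Span}{Span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Proj}{\overrightarrow{\Psi}^c}
\newcommand{\Inj}{\overleftarrow{\Psi}^c}
\newcommand{\Ups}{\Upsilon^c_\fin}
\newcommand{\Xif}{\Xi^c_\fin}

\title[Coxeter orbits in affine root systems]{A short proof of the
description of Coxeter orbits in affine root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading and Stella, refining work of Dlab and Ringel, described the orbits of
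a Coxeter element on an affine root system. We give a short, uniform proof of
their theorem, using the Euler form and two textbook facts about finite
reflection groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A Coxeter element $c=s_1\cdots s_n$ of an irreducible finite Weyl group
divides the roots into $n$ orbits of equal size, a fact that goes back to
Steinberg \cite{Steinberg}. Put
\[
\psi_i=s_1\cdots s_{i-1}\alpha_i,\qquad \psi_i'=s_n\cdots s_{i+1}\alpha_i,
\]
where the $\alpha_i$ are the simple roots. Then each of
$\Proj=\{\psi_1,\dots,\psi_n\}$ and $\Inj=\{\psi'_1,\dots,\psi'_n\}$ is a
\emph{transversal} of the orbits: it meets every orbit exactly once
\cite[Proposition~VI.1.33]{Bourbaki}.

In an affine root system, the set $\Psi^c=\Proj\cup\Inj$ accounts only for the
infinite orbits. Dlab and Ringel \cite{DR} found the finite orbits by going
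through the classification. Reading and Stella \cite{RS} gave a sharper
statement and a uniform argument, and built on it a model for affine cluster
algebras \cite{RS2}. The purpose of this paper is to prove their theorem by
simpler means.

We follow the notation of \cite{RS}, with details in
Section~\ref{sec:background}. Let $\Phi$ be an affine root system of rank $n$
with minimal positive imaginary root $\delta$. Let $\Phi_\fin$ be the finite
root system obtained by deleting the simple root $\alpha_\aff$, and let
$\theta=\delta-[\delta:\alpha_\aff]\alpha_\aff$. Writing $t_\beta$ for the
reflection in a root $\beta$, put
\[
\bar c=s_1\cdots s_{\aff-1}\,t_\theta\,s_{\aff+1}\cdots s_n .
\]
The eigenvectors of $c$ span a hyperplane $U^c$, and $\Ups=\Phi_\fin\cap U^c$
is a root system of rank $n-2$. Let $\Xif$ be its simple system of positive
roots. There is an ordering $\xi_1,\dots,\xi_{n-2}$ of $\Xif$ with
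$t_{\xi_1}\cdots t_{\xi_{n-2}}=\bar c$, and all such orderings give the same
set
\[
\Omega^c=\{\xi_1,\ t_{\xi_1}\xi_2,\ \dots,\
t_{\xi_1}\cdots t_{\xi_{n-3}}\xi_{n-2}\}.
\]
For $\beta\in\Omega^c$, there is a least positive integer $\kappa(\beta)$ for
which $\kappa(\beta)\delta-\beta$ is a root, and it depends only on the
component of $\Ups$ containing $\beta$. All of these preliminary assertions
are proved below, in Propositions~\ref{prop:U}, \ref{prop:rank}
and~\ref{prop:Omega}.

\begin{theorem}[{Reading--Stella \cite[Theorem~1.2]{RS}}]\label{thm:main}
Let $c$ be a Coxeter element acting on an affine root system $\Phi$ of
rank~$n$.
\begin{enumerate}
\item\label{it:inf} The set $\Psi^c$ has $2n$ elements and is a transversal of
the infinite orbits.
\item\label{it:crit} The roots with finite orbit are precisely the roots in
$U^c$.
\item\label{it:im} The element $c$ fixes each imaginary root.
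\item\label{it:fin} If $n=2$, no real root has a finite orbit. If $n\ge3$, the
real roots with finite orbit fall into infinitely many orbits, which have the
transversal
\[
\{\beta+m\kappa(\beta)\delta:\beta\in\Omega^c,\ m\in\Z\}.
\]
\item\label{it:sign} All roots in a finite orbit have the same sign. For
$\beta\in\Omega^c$, the orbit of $\beta+m\kappa(\beta)\delta$ is positive
exactly when $m\ge0$.
\item\label{it:meet} The finite orbits that meet $\Phi_\fin^+$ are precisely
those that meet $\Omega^c$.
\end{enumerate}
\end{theorem}

The proof uses the Euler form $E$ and the defect $\partial x=E(x,\delta)$. The
defect is constant on orbits, has kernel $U^c$, and is positive on $\Proj$.
This settles the infinite orbits. It also shows that $E(\gamma,\beta)\ge0$
when $\gamma$ is a root of positive defect and $\beta$ is a positive root of
defect zero. The main step (Proposition~\ref{prop:key}) applies this
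inequality to one root $\gamma$ for each orbit that meets $\Xif$. That
determines $E$ on the orbit, and hence gives both a Cartan matrix of affine
type $A$ and the action of $c$ on its diagram. The finite orbits can then be
read off.

\begin{example}\label{ex}
In type $D_4^{(2)}$, take
\[
A=\begin{bmatrix}2&-2&0&0\\-1&2&-1&0\\0&-1&2&-1\\0&0&-2&2\end{bmatrix},
\qquad \aff=4,\qquad c=s_1s_2s_3s_4 .
\]
Here $\delta=\alpha_1+\alpha_2+\alpha_3+\alpha_4$ and, up to a positive
factor, $\partial x=[x:\alpha_1]-[x:\alpha_4]$. Thus
$\Xif=\{\alpha_2,\alpha_3\}$, and $c$ acts by
\[
\alpha_2\longmapsto\alpha_3\longmapsto2\delta-\alpha_2-\alpha_3
\longmapsto\alpha_2 .
\]
The real roots in $U^c$ are, up to sign, the sums of $\ell$ consecutive terms
of this periodic sequence with $3\nmid\ell$. The sign and the number $\ell$
determine the orbit. We have $\Omega^c=\{\alpha_2,\alpha_2+\alpha_3\}$, and
$\kappa=2$ for both roots.
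\end{example}

\begin{remark}\label{rem:compare}
The argument in \cite{RS} draws on Speyer's theorem that powers of $c$ are
reduced \cite{Speyer}, on results of Carter and Brady--Watt \cite{BW} about
reflection length, and on a lemma of Bessis \cite{Bessis} about prefixes of
Coxeter elements. It also uses the finite-type orbit theorem, the possible
shapes of affine Dynkin diagrams, and the description of affine real roots in
terms of $\Phi_\fin$. None of these is used here, and twisted types need no
separate attention. We keep three ingredients of \cite{RS}, the first two of
which are attributed there to \cite{DR}: the sign-change lemma
(Lemma~\ref{lem:sign}), the drift of an infinite orbit in the direction of
$\delta$, and the idea of letting $c$ permute the simple roots of
$\Phi\cap U^c$.
\end{remark}

\begin{remark}\label{rem:step}
Part \eqref{it:fin} depends on the fact that $c$ rotates each cyclic diagram
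in $\Phi\cap U^c$ by \emph{one} step. In the arXiv version of \cite{RS}, this
is stated once $c$ has been shown to be transitive on the nodes. Transitivity
alone would also allow, for example, a pentagon to be rotated by two steps.
Proposition~\ref{prop:key} gives the one-step rotation directly.
\end{remark}

\begin{remark}\label{rem:credit}
The tools are classical. The identities of Lemma~\ref{lem:E} amount to
Howlett's formula for $c$; see \cite{Howlett} and \cite[Section~2.1]{RS2}. For
the defect, see \cite{DR,BLM}. Lemma~\ref{lem:simple}(a) is the property that
singles out the canonical simple roots of a reflection subgroup \cite{Dyer}.
In the representation theory of tame hereditary algebras, Lemma~\ref{lem:pos}
reflects the vanishing of $\operatorname{Ext}^1$ from preprojective to regular
modules, and \eqref{eq:key} is the known Euler form on the simple regular
modules of a tube. The root $\psi_\aff$ plays the part of the projective at an
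extending vertex, which is a standard device for studying tubes
\cite[\S9]{CB}. The system $\Ups$ is the horizontal root system of McCammond
and Sulway \cite{MS}. Our contribution is the direct derivation of
\eqref{eq:key} from Lemma~\ref{lem:pos}, without modules or case checking, and
the resulting proof of Theorem~\ref{thm:main}.
\end{remark}

\section{Root systems and Coxeter groups}\label{sec:background}

Let $A=[a_{ij}]$ be a symmetrizable Cartan matrix, with $d_ia_{ij}=d_ja_{ji}$
and $d_i>0$. The real vector space $V$ with basis $\alpha_1,\dots,\alpha_n$
carries the symmetric form $K(\alpha_i,\alpha_j)=d_ia_{ij}$. We write
$[x:\alpha_i]$ for the coordinates of $x\in V$ and call their sum the
\emph{height} of $x$. If $K(\beta,\beta)\neq0$, put
\[
\beta^\vee=\frac{2\beta}{K(\beta,\beta)},\qquad
t_\beta x=x-K(\beta^\vee,x)\beta .
\]
The Weyl group $W$ is generated by the $s_i=t_{\alpha_i}$, and the real roots
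are the $W$-images of the $\alpha_i$. Roots have integer coordinates, all
nonnegative or all nonpositive, and $K(\beta^\vee,\gamma)\in\Z$ for real roots
$\beta,\gamma$. The reflection $s_i$ permutes the positive roots other than
$\alpha_i$. We number the simple roots so that $c=s_1\cdots s_n$.

Since $\psi_i-\alpha_i\in\Span\{\alpha_1,\dots,\alpha_{i-1}\}$, the $\psi_i$
are positive roots and form a basis of $V$. Likewise the $\psi_i'$ are
positive. Directly from the definitions,
\begin{equation}\label{eq:psi}
c\psi_i'=-\psi_i .
\end{equation}

We use two facts about a finite root system in a Euclidean space and its Weyl
group. Both are in \cite[Theorem~1.12]{Humphreys}.
\begin{itemize}
\item[(F1)] An element of the group that fixes a subspace pointwise is a
product of reflections in roots orthogonal to that subspace.
\item[(F2)] Each orbit of the group contains exactly one vector whose inner
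products with all the simple roots are nonpositive.
\end{itemize}

From now on $\Phi$ is affine, and we need only the following basic facts
\cite[Chapters~4--6]{Kac}. The form $K$ is positive semidefinite with kernel
$\R\delta$, so $W$ fixes $\delta$. The coordinates of $\delta$ are positive
integers with no common factor, and the imaginary roots are the nonzero
integer multiples of $\delta$. Let $V_\fin=\Span\{\alpha_i:i\ne\aff\}$. Then
$V=V_\fin\oplus\R\delta$, and $\Phi_\fin=\Phi\cap V_\fin$ is a finite root
system in the Euclidean space $V_\fin$, with Weyl group $W_\fin$. The index
$\aff$ is chosen so that $\theta$ is a root of $\Phi_\fin$. (It would be
enough for $\theta$ to be a multiple of a root.) In particular
$\bar c\in W_\fin$.

Let $x\mapsto\bar x$ be the projection onto $V_\fin$ along $\delta$. It
preserves $K$ and sends $\alpha_\aff$ to a multiple of $\theta$, so
$\overline{s_\aff x}=t_\theta\bar x$. Therefore
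\begin{equation}\label{eq:bar}
\overline{cx}=\bar c\,\bar x\qquad\text{for all }x\in V.
\end{equation}

\section{The Euler form and eigenvectors of affine Coxeter elements}
\label{sec:euler}

Define a bilinear form $E$ on $V$, the \emph{Euler form}, by
\begin{equation}\label{eq:Edef}
E(\psi_i,y)=d_i\,[y:\alpha_i].
\end{equation}

\begin{lemma}\label{lem:E}
For all $x,y\in V$,
\begin{enumerate}
\item[(a)] $K(x,y)=E(x,y)+E(y,x)=E(x-cx,y)$;
\item[(b)] $E(cx,y)=-E(y,x)$ and $E(cx,cy)=E(x,y)$;
\item[(c)] $K(x,y)=E(x,y)-E(x,c^{-1}y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Telescoping gives
\begin{equation}\label{eq:tele}
x-s_1\cdots s_mx=\sum_{i\le m}s_1\cdots s_{i-1}(x-s_ix)
=\sum_{i\le m}K(\alpha_i^\vee,x)\,\psi_i .
\end{equation}
Taking $m=n$, we get $E(x-cx,y)=\sum_iK(\alpha_i,x)[y:\alpha_i]=K(x,y)$.
Taking $m=j-1$ and $x=\alpha_j$, we get
$\alpha_j=\psi_j+\sum_{i<j}a_{ij}\psi_i$. So $E(\alpha_j,\alpha_i)$ equals
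$K(\alpha_i,\alpha_j)$, $\frac12K(\alpha_i,\alpha_j)$ or $0$ according as
$i<j$, $i=j$ or $i>j$. This proves (a). Comparing the two expressions in (a)
gives the first identity of (b), and applying it twice gives the second. Then
(c) follows from (a) and (b).
\end{proof}

The \emph{defect} of $x$ is $\partial x=E(x,\delta)$. By \eqref{eq:Edef} and
Lemma~\ref{lem:E},
\begin{equation}\label{eq:defect}
\partial\psi_i>0,\qquad \partial(cx)=\partial x,\qquad
\partial\delta=\tfrac12K(\delta,\delta)=0 .
\end{equation}

\begin{proposition}\label{prop:U}
Let $N$ be the order of $\bar c$.
\begin{enumerate}
\item[(a)] The fixed space of $c$ is $\R\delta$, and $(1-c)V=\ker\partial$.
\item[(b)] If $\partial x=0$, then $c^Nx=x$. If $\partial x\ne0$, then
$c^Nx=x+\lambda\delta$ with $\lambda\neq0$.
\item[(c)] The eigenvectors of $c$ span the complexification of the hyperplane
$\ker\partial$. That is, $U^c=\ker\partial$.
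\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:tele}, $cx=x$ if and only if $K(\alpha_i,x)=0$ for all $i$, that
is, $x\in\R\delta$. So $(1-c)V$ is a hyperplane, and by \eqref{eq:defect} it
is $\ker\partial$.

By \eqref{eq:bar}, $c^N-1$ maps $V$ into $\R\delta$. Hence $(c^N-1)(1-c)=0$,
and $c^N$ is the identity on $\ker\partial$. Conversely, if $c^Nx=x$, then
$x+cx+\dots+c^{N-1}x$ is fixed by $c$. It is thus a multiple of $\delta$, so
$N\partial x=0$. This proves (b).

Having finite order on $\ker\partial$, the element $c$ is diagonalizable there
over $\mathbb C$. Every eigenvector is a multiple of $\delta$ or lies in the
image of $1-c$, so (c) follows.
\end{proof}

Let $W^c\subseteq W_\fin$ be the Weyl group of $\Ups$.

\begin{proposition}\label{prop:rank}
We have $\bar c\in W^c$ and $U^c=\Span(\Xif)\oplus\R\delta$. In particular,
$\Ups$ has rank $n-2$.
\end{proposition}

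\begin{proof}
Since $\delta\in U^c$, projecting the equation $U^c=(1-c)V$ gives
$U^c\cap V_\fin=(1-\bar c)V_\fin$. As $\bar c$ is an isometry of $V_\fin$,
this is the orthogonal complement of its fixed space. By (F1), $\bar c$ is a
product of reflections in roots of $\Ups$. It follows that
$(1-\bar c)V_\fin\subseteq\Span(\Ups)$.
\end{proof}

\section{$c$-Orbits of roots}\label{sec:orbits}

We first locate the sign changes along an orbit.

\begin{lemma}\label{lem:sign}
In any finite or affine root system, $\Proj$ is the set of positive roots
$\beta$ for which $c^{-1}\beta$ is negative.
\end{lemma}

\begin{proof}
Apply $s_1,\dots,s_n$ to $\beta$ in turn. A positive root can become negative
at step $i$ only if $s_{i-1}\cdots s_1\beta=\alpha_i$, that is,
$\beta=\psi_i$. The converse is \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:inf}--\eqref{it:im} and
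the first assertion of \eqref{it:sign}]
Part \eqref{it:crit} is contained in Proposition~\ref{prop:U}, and
\eqref{it:im} holds because $c\delta=\delta$. By Lemma~\ref{lem:sign}, a
sequence $(c^m\beta)_{m\in\Z}$ of roots turns positive exactly when it arrives
at some $\psi_i$, and turns negative exactly when it arrives at some
$-\psi_i$. Since $\partial\psi_i\neq0$, neither happens in a finite orbit.

Suppose $\partial\beta>0$. The orbit contains $\beta+m\lambda\delta$ for all
$m\in\Z$, with $\lambda\ne0$, so it contains roots of both signs. It contains
no $-\psi_i$, since $\partial(-\psi_i)<0$. Hence the sign changes exactly
once, and the orbit contains exactly one $\psi_i$. Negating, each orbit of
negative defect contains exactly one $-\psi_i$, and so exactly one $\psi_i'$
by \eqref{eq:psi}. As $\partial\psi_i'<0<\partial\psi_i$, this proves
\eqref{it:inf}.
\end{proof}

Let $H$ be the set of positive real roots in $U^c$. We have just seen that $c$
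permutes $H$. This has the following consequence.

\begin{lemma}\label{lem:pos}
If $\gamma$ is a root with $\partial\gamma>0$ and $\beta\in H$, then
$E(\gamma,\beta)\ge0$.
\end{lemma}

\begin{proof}
Write $\gamma=c^m\psi_i$. Then
$E(\gamma,\beta)=E(\psi_i,c^{-m}\beta)=d_i[c^{-m}\beta:\alpha_i]\ge0$.
\end{proof}

Let $\Delta\subseteq H$ be the union of the orbits that meet $\Xif$. We call
these orbits \emph{cycles}.

\begin{lemma}\label{lem:simple}
\leavevmode
\begin{enumerate}
\item[(a)] If $\beta\in\Delta$ and $\gamma\in H\setminus\{\beta\}$, then
$t_\beta\gamma\in H$.
\item[(b)] If $\beta,\gamma\in\Delta$ are distinct, then
$K(\beta,\gamma)\le0$.
\item[(c)] The sum of each cycle is a positive integer multiple of $\delta$,
and distinct cycles are orthogonal with respect to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying a power of $c$, we may assume that $\beta\in\Xif$. Certainly
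$t_\beta\gamma$ is a real root in $U^c$. If $\gamma\in V_\fin$, then
$t_\beta\gamma$ is positive because $\beta$ is a simple root of $\Ups$.
Otherwise it is positive because
$[t_\beta\gamma:\alpha_\aff]=[\gamma:\alpha_\aff]>0$.

(b) If $K(\beta,\gamma)>0$, then by (a) the root $\gamma-p\beta$ is positive
for some integer $p\ge1$. So $\gamma$ has greater height than $\beta$. By
symmetry $\beta$ has greater height than $\gamma$, which is absurd.

(c) The sum of a cycle $O$ is fixed by $c$ and is a sum of positive roots, so
the first claim follows from Proposition~\ref{prop:U}(a). For
$\gamma\in\Delta\setminus O$, the numbers $K(\beta,\gamma)$ with $\beta\in O$
are nonpositive and add up to $0$, so they all vanish.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:key}
Let $O$ be a cycle, of size $r$. Then $r\ge2$, and exactly one root
$\beta_0\in O$ lies outside $\Xif$. Writing $\beta_j=c^j\beta_0$ for $j\in\Z$,
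we have
\begin{equation}\label{eq:key}
E(\beta_i^\vee,\beta_j)=
\begin{cases}
1&\text{if }j\equiv i\pmod r,\\
-1&\text{if }j\equiv i-1\pmod r,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The sum of $O$ is not in $V_\fin$, so some $\beta_0\in O$ is not in $V_\fin$.
Since $O$ meets $\Xif$, we have $r\ge2$. Let $\beta\in O\setminus\Xif$. By
Lemma~\ref{lem:simple}(b), both $\bar\beta$ and $\bar\beta_0$ have nonpositive
inner products with all of $\Xif$. They lie in the same $W^c$-orbit, by
\eqref{eq:bar} and Proposition~\ref{prop:rank}, so they are equal by (F2).
Thus $K(\beta,\beta_0)>0$, which forces $\beta=\beta_0$. Hence
$\beta_1,\dots,\beta_{r-1}\in\Xif$.

Put $\psi=\psi_\aff$. By \eqref{eq:Edef}, $E(\psi,\beta_0)>0$ and
$E(\psi,\beta_j)=0$ for $1\le j<r$. By Lemma~\ref{lem:E}(c),
\[
K(\psi,\beta_1)=E(\psi,\beta_1)-E(\psi,\beta_0)<0 .
\]
So $t_{\beta_1}\psi=\psi+p\beta_1$ with $p>0$. This root has the same defect
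as $\psi$, and Lemma~\ref{lem:pos} gives
\[
0\le E(\psi+p\beta_1,\beta_j)=p\,E(\beta_1,\beta_j)
\qquad\text{for }1\le j<r .
\]
On the other hand, $\sum_{j=0}^{r-1}E(\beta_1,\beta_j)$ is a multiple of
$\partial\beta_1$, and so is $0$. Its first two terms cancel, because
Lemma~\ref{lem:E}(b) gives
\[
E(\beta_1,\beta_0)=-E(\beta_0,\beta_0)=-E(\beta_1,\beta_1).
\]
The remaining terms are nonnegative, so they vanish. Since
$E(\beta_1^\vee,\beta_1)=\frac12K(\beta_1^\vee,\beta_1)=1$, we have
\eqref{eq:key} for $i=1$. The general case follows from the $c$-invariance
of~$E$.
\end{proof}

What remains is a computation in affine type $A$. For a cycle $O$, labelled as
above, let $\kappa_O\delta$ be its sum. Define $\sigma_j$ for $j\in\Z$ by
$\sigma_0=0$ and $\sigma_j-\sigma_{j-1}=\beta_j$, and put
\[
\beta(i,j)=\sigma_j-\sigma_i,\qquad
R_O=\{\beta(i,j):i\not\equiv j\pmod r\}.
\]
Thus $\beta(i,j)=\beta_{i+1}+\dots+\beta_j=-\beta(j,i)$ for $i<j$, and
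\begin{equation}\label{eq:shift}
c\,\beta(i,j)=\beta(i+1,j+1),\qquad \sigma_{j+r}=\sigma_j+\kappa_O\delta .
\end{equation}
Let $\tau_l$ be the involution of $\Z$ that exchanges $j-1$ and $j$ for every
$j\equiv l\pmod r$, and let $g(j)=E(\beta_l^\vee,\beta_j)$.
Lemma~\ref{lem:E}(c) gives $K(\beta_l^\vee,\beta(i,j))=g(j)-g(i)$, while
\eqref{eq:key} gives $\sigma_j-g(j)\beta_l=\sigma_{\tau_l(j)}$. Therefore
\begin{equation}\label{eq:refl}
t_{\beta_l}\,\beta(i,j)=\beta\bigl(\tau_l(i),\tau_l(j)\bigr).
\end{equation}

\begin{proposition}\label{prop:roots}
The set of real roots in $U^c$ is the disjoint union of the mutually
orthogonal sets $R_O$, as $O$ runs over the cycles.
\end{proposition}

\begin{proof}
The sets $R_O$ are mutually orthogonal by Lemma~\ref{lem:simple}(c). Together
with \eqref{eq:refl}, this shows that each of them is stable under $t_\beta$
for every $\beta\in\Delta$.

Let $i<j$ with $i\not\equiv j$. If $j=i+1$, then $\beta(i,j)=\beta_j$.
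Otherwise $t_{\beta_j}\beta(i,j)=\beta(i',j-1)$ with $i'\in\{i,i+1\}$ and
$i'\not\equiv j-1$. By induction on $j-i$, every element of $R_O$ is a real
root. In particular, orthogonality makes the sets $R_O$ disjoint.

Conversely, we show by induction on height that each $\gamma\in H$ lies in
some $R_O$. Since $K(\gamma,\gamma)>0$, Proposition~\ref{prop:rank} shows that
$\gamma$ is not orthogonal to every cycle. The sum of a cycle is in the kernel
of $K$, so $K(\beta,\gamma)>0$ for some $\beta\in\Delta$. Either
$\gamma=\beta$, or $t_\beta\gamma$ is an element of $H$ of smaller height, by
Lemma~\ref{lem:simple}(a). In the second case $t_\beta\gamma$ lies in some
$R_O$, and hence so does $\gamma$. Finally, $R_O=-R_O$.
\end{proof}

\begin{proposition}\label{prop:Omega}
Some ordering of $\Xif$ satisfies $t_{\xi_1}\cdots t_{\xi_{n-2}}=\bar c$. For
every such ordering, $\Omega^c$ is the union, over all cycles $O$, of the sets
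$\{\beta(0,j):1\le j<r\}$. For each root $\beta$ in the set belonging to $O$,
the integer $\kappa(\beta)$ exists and equals $\kappa_O$.
\end{proposition}

\begin{proof}
By \eqref{eq:refl}, the roots $\beta_1,\dots,\beta_{r-1}$ of a cycle are the
simple roots of a component of $\Ups$, of type $A_{r-1}$. Order $\Xif$ one
cycle at a time, listing each as $\beta_1,\dots,\beta_{r-1}$. The permutation
$\tau_1\cdots\tau_{r-1}$ acts modulo $r$ as $j\mapsto j+1$. So by
\eqref{eq:shift} and \eqref{eq:refl}, the product
$t_{\beta_1}\cdots t_{\beta_{r-1}}$ agrees with $c$ on $O$ modulo $\delta$. It
fixes the other cycles pointwise. Hence $t_{\xi_1}\cdots t_{\xi_{n-2}}$ agrees
with $\bar c$ on $\Xif$. Both lie in $W^c$, so they are equal.

For this ordering, $\Omega^c$ consists of the roots
$t_{\beta_1}\cdots t_{\beta_{j-1}}\beta_j=\beta(0,j)$ with $1\le j<r$. For any
ordering with product $\bar c$, Lemma~\ref{lem:sign} applied to $\Ups$
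identifies $\Omega^c$ with the set of positive roots of $\Ups$ that
$\bar c^{\,-1}$ makes negative. So the ordering does not matter.

Let $\beta=\beta(0,j)$ with $1\le j<r$. Then
$\kappa_O\delta-\beta=\beta(j,r)$ is a root. Conversely, if $k\delta-\beta$ is
a root, then it is a real root in $U^c$ that is not orthogonal to $\beta$, so
it lies in $R_O$. By \eqref{eq:shift},
$R_O\subseteq V_\fin+\Z\kappa_O\delta$, so $\kappa_O$ divides $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:fin}--\eqref{it:meet}]
By \eqref{it:crit} and Proposition~\ref{prop:roots}, the finite orbits of real
roots are the orbits in the sets $R_O$. By \eqref{eq:shift}, each orbit in
$R_O$ contains a root $\beta(0,\ell)$ with $r\nmid\ell$. The orbit determines
$\ell$, because $c^r$ is the identity on $R_O$ and
\[
(1+c+\dots+c^{r-1})\,\beta(0,\ell)=\ell\kappa_O\delta .
\]
Write $\ell=j+mr$ with $1\le j<r$ and $m\in\Z$. By \eqref{eq:shift} and
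Proposition~\ref{prop:Omega},
\[
\beta(0,\ell)=\beta+m\kappa(\beta)\delta,\qquad
\text{where }\beta=\beta(0,j)\in\Omega^c .
\]
This gives the transversal in \eqref{it:fin}. Since $\Xif$ has $n-2$ elements,
there are no cycles if $n=2$, and there is at least one if $n\ge3$. This
completes \eqref{it:fin}.

The root $\beta(0,\ell)$ is positive exactly when $\ell>0$, that is, when
$m\ge0$. This completes \eqref{it:sign}.

For \eqref{it:meet}, note first that $\Omega^c\subseteq\Phi_\fin^+$.
Conversely, a root of $\Phi_\fin^+$ with finite orbit has the form
$\beta_{i+1}+\dots+\beta_j$ for some cycle, with no summand equal to
$\beta_0$. Then $1\le j-i<r$, and the orbit contains
$\beta(0,j-i)\in\Omega^c$.
\end{proof}

\end{document}
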